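\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\Lsem}{\mathcal L_{sem}}
\newcommand{\car}{\mathrm{car}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{On the Generation and Membership Problems\\ in Thompson's Groups $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a subgroup of the Higman--Thompson group $F_n$ is the whole group if and only if it maps onto the abelianization and its closure contains the derived subgroup. Hence the generation problem in $F_n$ is decidable in polynomial time, and every maximal subgroup of infinite index is closed. This answers two questions of Golan and E.~Sapir. The criterion extends to many other groups of piecewise-linear homeomorphisms. We also solve the membership problem for all finitely generated locally moving subgroups of $F_n$. Finally, in answer to a question of Golan, we construct a finitely generated maximal subgroup of infinite index in Thompson's group $F$ which acts minimally on $(0,1)$ and is not isomorphic to any Higman--Thompson group, and we show that every $F_n$ has continuum many maximal subgroups which act minimally.
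\end{abstract}

\section{Introduction}

Let $\PL$ be the group of increasing piecewise-linear homeomorphisms of $[0,1]$ with finitely many breakpoints. For $n\ge2$, the Higman--Thompson group $F_n$ is the subgroup of $\PL$ defined by requiring the breakpoints to lie in $\Z[\frac1n]$ and the slopes to be powers of $n$ \cite{B}. Its first instance, $F=F_2$, is Thompson's group. We consider two decision problems in these groups. Given a finite set $X\subseteq F_n$, the \emph{generation problem} is to decide whether $\langle X\rangle=F_n$, and the \emph{membership problem} is to decide whether a further element lies in $\langle X\rangle$.

Earlier work on generation rests on the \emph{closure} $\Cl(H)$ of a subgroup $H\le F_n$, which consists of the functions glued from finitely many elements of $H$ at $n$-adic points. When $H$ is finitely generated, its closure is recognized by a finite automaton, the core of $H$, which goes back to Guba and M.~Sapir (see \cite{GS1}). Golan used the core to solve the generation problem in $F$ \cite{G1}. She later showed that $H=F$ if and only if $[F,F]\le\Cl(H)$ and $H[F,F]=F$ \cite{G2}.

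For general $n$, Golan and E.~Sapir \cite[Theorem 1.1]{GS} proved that four conditions together suffice for $H=\langle X\rangle$ to equal $F_n$. The first two are those of Theorem~\ref{t:gen} below. The third requires, in each orbit of $n$-adic points, a point fixed by an element of $H$ with left slope $1$ and right slope $n$. The fourth is a synchronization condition on an automaton built from $X$. They asked whether the fourth condition, or even both the third and the fourth, can be removed \cite[Problems 6.1 and 6.2]{GS}. The generation problem for $n>2$ was left open; see also \cite{G3}. We remove both conditions.

\begin{Theorem}\label{t:gen}
Let $n\ge2$ and $H\le F_n$. Then $H=F_n$ if and only if
\begin{itemize}
\item[$(1)$] $[F_n,F_n]\le\Cl(H)$, and
\item[$(2)$] $H[F_n,F_n]=F_n$.
\end{itemize}
The generation problem in $F_n$ is decidable in time polynomial in the total size of the given tree-diagrams.
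\end{Theorem}

As observed in \cite[Section 6]{GS}, this criterion is equivalent to the following statement, previously known only for $n=2$ \cite{G2}.

\begin{Corollary}\label{c:closed}
Every maximal subgroup $M$ of infinite index in $F_n$ is closed, that is, $\Cl(M)=M$.
\end{Corollary}

Our proof of the criterion uses no automata and applies well beyond $F_n$. For a set $D\subseteq(0,1)$, write $\Cl_D$ for the closure with gluing allowed at points of $D$. Say that $G\le\PL$ has \emph{independent ends} if its image under $f\mapsto(f'(0^+),f'(1^-))$ is a non-trivial group of the form $P_0\times P_1$.

\begin{Theorem}\label{t:general}
Suppose that $G\le\PL$ acts minimally on $(0,1)$, has independent ends, and satisfies $\Cl_D(G)=G$ for a $G$-invariant set $D\subseteq(0,1)$. Then a subgroup $H\le G$ equals $G$ if and only if $\Cl_D(H)=G$ and $H[G,G]=G$.
\end{Theorem}

The hypotheses hold for the Bieri--Strebel groups of the unit interval \cite[Chapter A]{BS}, which include the Stein groups and the golden ratio Thompson group. By Corollary~\ref{c:closed}, they also hold for every maximal subgroup of infinite index in $F_n$ which acts minimally.

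The proof passes through the \emph{local closure} $\Loc(H)$, the group of functions which agree with an element of $H$ near each point of $[0,1]$. The obstructions to $\Cl_D(H)=\Loc(H)$ add up to homomorphisms from $\Cl_D(H)$ to abelian groups. These vanish on $H$, so they are trivial when $H$ maps onto the abelianization. A fragmentation argument then shows that $H$ contains the derived subgroup of $\Loc(H)$.

The local closure also gives access to the membership problem, a long-standing question for $F$ (see \cite{GuS2} and the introduction of \cite{G1}). The core decides membership in finitely generated closed subgroups. We treat the \emph{locally moving} subgroups, closed or not: those in which every point of $(0,1)$ is moved by elements of arbitrarily small support. By Lemma~\ref{l:lm}, this class contains every subgroup which acts minimally and whose pairs of endpoint slopes form a group of rank two.

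\begin{Theorem}\label{t:mem}
Let $n\ge2$.
\begin{itemize}
\item[$(1)$] If $H\le F_n$ acts minimally and has independent ends, then
\[H=\Loc(H)\cap H[\Cl(H),\Cl(H)].\]
\item[$(2)$] There is an algorithm which, given $f\in F_n$ and a finite set $X\subseteq F_n$ generating a locally moving subgroup, decides whether $f\in\langle X\rangle$.
\end{itemize}
\end{Theorem}

As far as we know, this is new even for $F$. We do not settle the membership problem for arbitrary finitely generated subgroups.

Our last results concern maximal subgroups of infinite index. Savchuk showed that the point stabilizers in $F$ are such subgroups \cite{Sav}, and many others have been found since \cite{GS1,G1,G2,GS,G3}. Golan proved that all the known examples in $F$ which act minimally are isomorphic to Higman--Thompson groups \cite{G3}. She asked whether this is always so, in $F$ and in $F_n$; see \cite{G3} and \cite[Problems 6.3 and 6.4]{GS}. The answer is negative, in two different ways.

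\begin{Theorem}\label{t:exotic}
The group $F$ has a finitely generated maximal subgroup of infinite index which acts minimally on $(0,1)$ and is not isomorphic to $F_m$ for any $m\ge2$.
\end{Theorem}

\begin{Theorem}\label{t:many}
For every $n\ge2$, the group $F_n$ has $2^{\aleph_0}$ maximal subgroups of infinite index which act minimally on $(0,1)$ and are not finitely generated.
\end{Theorem}

The subgroup in Theorem~\ref{t:exotic} is given by an automaton with seven vertices. It is distinguished from $F$ by the sign of a determinant, through a theorem of Matsumoto and Matui \cite{MM}.

Section~\ref{s:pre} fixes notation and recalls the core and the closure. Section~\ref{s:gen} proves Theorems~\ref{t:gen} and~\ref{t:general}, Section~\ref{s:mem} proves Theorem~\ref{t:mem}, and Section~\ref{s:max} contains the two constructions of maximal subgroups. Section~\ref{s:open} lists some remaining questions.

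\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on $\PL$ and $F_n$}

Functions are composed from left to right, and $f^g=g^{-1}fg$. The \emph{support} of $f\in\PL$ is the closure of the set of points it moves. The map
\[\pi(f)=(f'(0^+),f'(1^-))\]
is a homomorphism to an abelian group. For $H\le\PL$ we put $H_c=H\cap\ker\pi$. This is the group of elements of $H$ supported in $(0,1)$, and it contains $[H,H]$. We say that $H$ acts \emph{minimally} if all its orbits in $(0,1)$ are dense. Following \cite{BMRT}, $H$ is \emph{locally moving} if for every open $V\subseteq(0,1)$ and every $\alpha\in V$, some element of $H$ supported in $V$ moves $\alpha$.

Put $D_n=\Z[\frac1n]\cap(0,1)$. Words are finite words over $\{0,\dots,n-1\}$. A word $u$ determines the number $.u$, written in base $n$, and the interval $[u]=[.u,\,.u+n^{-|u|}]$. It is \emph{inner} if $[u]\subseteq(0,1)$. Trees are finite rooted $n$-ary trees, whose vertices we identify with words. The leaves of a tree are its \emph{branches}, and its other vertices are its \emph{fathers}. The endpoints of the intervals of the branches are the \emph{division points} of the tree. They are $0$, $1$, and the points $.ui$ with $u$ a father and $1\le i\le n-1$.

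A \emph{tree-diagram} $(T_1,T_2)$ is a pair of trees with equally many branches. It represents the element of $F_n$ which maps the intervals of the branches of $T_1$ linearly, in order, onto those of $T_2$. Each element has a unique reduced tree-diagram, of which all its other tree-diagrams are refinements. We say that $f$ has the \emph{pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. For $H\le F_n$, write $u\sim_Hv$ if some element of $H$ has the pair $u\to v$. This is an equivalence relation, and $u\sim_Hv$ implies $uw\sim_Hvw$.

We use the following standard facts \cite{B,BS}. The group $F_n$ is generated by $n$ elements, and its abelianization is $\Z^n$. Its derived subgroup is contained in every non-trivial normal subgroup, and hence in every subgroup of finite index. For $n=2$ the derived subgroup equals $F_c$. The group $F_n$ acts minimally, is locally moving, has independent ends, and has $n-1$ orbits on $D_n$.

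Let $x_0\in F_n$ be the element represented by $(T_1,T_2)$, where the fathers of $T_1$ are $\emptyset$ and $0$, and those of $T_2$ are $\emptyset$ and $n-1$. Then $x_0(\alpha)>\alpha$ on $(0,1)$ and $\pi(x_0)=(n,1/n)$. For $y\in F_n$, let $y_{[u]}$ be the rescaled copy of $y$ supported in $[u]$. These copies form the group $F_{n,[u]}$ of all elements supported in $[u]$.

\subsection{Closures and automata}

\begin{Definition}
Let $H\le\PL$, and let $D\subseteq(0,1)$ be $H$-invariant. The \emph{closure} $\Cl_D(H)$ consists of all $f\in\PL$ for which $[0,1]$ can be divided at finitely many points of $D$ so that $f$ agrees with an element of $H$ on each piece. The \emph{local closure} $\Loc(H)$ consists of all $f\in\PL$ such that every point of $[0,1]$ has a neighborhood on which $f$ agrees with an element of $H$.
\end{Definition}

Both are groups with the same orbits as $H$. For $H\le F_n$ we write $\Cl=\Cl_{D_n}$. In this case $H\le\Loc(H)\le\Cl(H)\le F_n$.

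By an \emph{automaton} we mean a rooted $n$-ary semi tree-automaton in the sense of \cite{GS}. This is a directed graph, with a root from which all vertices can be reached, in which every vertex either is a \emph{leaf}, with no outgoing edges, or has exactly $n$ outgoing edges, labeled $0,\dots,n-1$. A word $u$ is \emph{readable} if it labels a path from the root, and then $u^+$ denotes the end of that path. A pair $u\to v$ of readable words is \emph{matched} if $u^+=v^+$. A tree-diagram is \emph{accepted} if all its pairs of branches are matched, and an element is accepted if one of its tree-diagrams is. Refining an accepted tree-diagram along readable words keeps it accepted. It follows that the elements accepted by an automaton $\A$ form a group, denoted $\DG(\A)$.

\begin{Lemma}\label{l:leaf}
If $u^+$ is a leaf of $\A$, then every $f\in\DG(\A)$ has a matched pair of branches $u\to v$. In particular, no subgroup of $\DG(\A)$ is locally moving.
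\end{Lemma}

\begin{proof}
No proper extension of $u$ is readable, so $u$ extends a branch of the first tree of any accepted tree-diagram. Thus all elements of $\DG(\A)$ are linear on $[u]$.
\end{proof}

Let $X\subseteq F_n$. Take the trees of the reduced tree-diagrams of the elements of $X$, identify all their roots, and identify the two leaves in each pair of branches. Then repeatedly identify edges with the same origin and label. The result is the \emph{semi-core} $\Lsem(X)$. If one goes on to identify non-leaf vertices with the same ordered list of children, one obtains the \emph{core}. Both automata are finite when $X$ is finite. The next lemma is proved in \cite{G1} for $n=2$; for general $n$ see \cite[Section 2.2 and Remark 3.17]{GS}.

\begin{Lemma}\label{l:core}
Let $X\subseteq F_n$ and $H=\langle X\rangle$.
\begin{itemize}
\item[$(1)$] $\Lsem(X)$ accepts every element of $H$, and if $u^+=v^+$ in $\Lsem(X)$, then $u\sim_Hv$.
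\item[$(2)$] An element of $F_n$ lies in $\Cl(H)$ if and only if the core accepts its reduced tree-diagram.
\end{itemize}
\end{Lemma}

\section{On the generation problem}\label{s:gen}

\subsection{Locally moving groups}

The first lemma generalizes \cite[Lemma 3.5]{GS}, which in turn follows \cite[Section 7]{G1}.

\begin{Lemma}\label{l:lm}
Let $H\le\PL$ act minimally. If some $f\in H$ has slope $1$ at exactly one of the endpoints $0,1$, then $H$ is locally moving.
\end{Lemma}

\begin{proof}
By symmetry, assume that $f'(0^+)\ne1=f'(1^-)$. For $b\in(0,1)$, let $R_b$ be the pointwise stabilizer of $[b,1]$ in $H$. By minimality, $R_b$ contains a conjugate of $f$. Hence it has a least fixed point $\theta(b)$ in $(0,1)$, and $\theta(b)\le b$. The map $\theta$ is non-decreasing and commutes with every element of $H$. Let $c$ be the least fixed point of $f$ in $(0,1)$. Since $f$ fixes $\theta(c)$ and $\theta(c)\le c$, we have $\theta(c)=c$. So $\theta$ fixes the dense orbit of $c$ pointwise, and is therefore the identity. Thus $R_b$ has no fixed point in $(0,b)$, and its orbits there accumulate at both $0$ and $b$.

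It follows that $R_b$ can move any point of $(0,b)$ into any interval $(v,w)\subseteq(0,b)$: first move it below $w$, and then use $R_w$. Working from right to left, we can therefore move any four increasing points of $(0,1)$ into any four increasing disjoint open intervals by an element of $H$.

The centralizer of $f$ fixes $c$, so $H$ is not abelian and $H_c\ne1$. Choose $k\in H_c$ and points $0<p<z<k(z)<q<1$ such that $k$ is supported in $(p,q)$. Given $\alpha\in(a,b)\subseteq(0,1)$, take $h\in H$ with
\[a<h(p)<h(z)<\alpha<h(k(z))<h(q)<b.\]
Then $k^h$ is supported in $(a,b)$. It maps $h(z)$ to $h(k(z))$, so it moves $\alpha$.
\end{proof}

The next lemma is a fragmentation argument of a classical kind.

\begin{Lemma}\label{l:frag}
Let $H\le\PL$ be locally moving.
\begin{itemize}
\item[$(1)$] Every compact interval in $(0,1)$ can be mapped into every non-empty open interval by an element of $H_c$.
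\item[$(2)$] For every open cover $\mathcal U$ of $(0,1)$, the group $H_c$ is generated by the elements of $H$ supported in members of $\mathcal U$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $N\le H_c$ be the subgroup generated by the elements in (2). For an open interval $W\subseteq(0,1)$, let $N_W$ consist of the elements of $N$ supported in $W$. As $H$ is locally moving, $N_W$ has no fixed point in $W$, so its orbits in $W$ accumulate at both ends of $W$. Given $[a,b]$ and $(v,w)$ in $(0,1)$, use $N_{(0,1)}$ to move $b$ below $w$. Then use $N_{(0,w)}$ to move it to a point $b'\in(v,w)$, and finally use $N_{(0,b')}$ to move the image of $a$ into $(v,b')$. This proves (1), with an element of $N$. In particular, for each $k\in H_c$ there is $g\in N$ such that $k^g$ is supported in a member of $\mathcal U$. Then $k^g\in N$, so $k\in N$.
\end{proof}

\begin{Proposition}\label{p:loc}
Let $H\le\PL$ be locally moving, and let $G=\Loc(H)$.
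\begin{itemize}
\item[$(1)$] $H_c$ is normal in $G$.
\item[$(2)$] If $k\in G_c$, and $g\in G$ is the identity on some non-empty open interval, then $k$ and $g$ commute modulo $H_c$.
\item[$(3)$] If $H$ has independent ends, then $G/H_c$ is abelian.
\end{itemize}
\end{Proposition}

\begin{proof}
(1) Let $f\in G$. Cover $(0,1)$ by open sets $U$ on each of which $f$ agrees with some $h_U\in H$. If $k\in H$ is supported in $U$, then $k^f=k^{h_U}\in H_c$. By Lemma~\ref{l:frag}(2), such elements generate $H_c$.

(2) By Lemma~\ref{l:frag}(1), there is $h\in H_c$ such that $k^h$ is supported in an interval on which $g$ is the identity. Then $k^h$ commutes with $g$, and $k^h\equiv k$ modulo $H_c$.

(3) Each endpoint slope of an element of $G$ is attained in $H$. By independence, $\pi(G)=\pi(H)$, so $G=HG_c$. Also by independence, $H$ is generated by elements which are the identity near $0$ or near $1$. So (2) shows that $G_c/H_c$ is central in $G/H_c$. Since $H/H_c$ is abelian, so is $G/H_c$.
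\end{proof}

\subsection{The generation criterion}

The following proposition is where the abelianization enters.

\begin{Proposition}\label{p:cocycle}
Let $H\le\PL$, let $D\subseteq(0,1)$ be $H$-invariant, and let $G=\Cl_D(H)$. If $H[G,G]=G$, then $G\le\Loc(H)$.
\end{Proposition}

\begin{proof}
Every element of $G$ agrees with elements of $H$ near all points outside a finite subset of $D$. So it suffices to fix $\alpha\in D$ and show that every $f\in G$ agrees with an element of $H$ near $\alpha$.

For $g\in\PL$ fixing $\alpha$, put $s(g)=(g'(\alpha^-),g'(\alpha^+))$. This is a homomorphism to the abelian group $\R_{>0}^2$, and $s(g)$ determines $g$ near $\alpha$. Let $S$ be the image under $s$ of the stabilizer of $\alpha$ in $H$, and let $A=\R_{>0}^2/S$, written additively. Let $O$ be the orbit of $\alpha$, which is the same under $H$ and under $G$. For each $\beta\in O$ choose $t_\beta\in H$ with $t_\beta(\alpha)=\beta$. For $f\in G$, let $\delta(f,\beta)\in A$ be the class of $s(t_\beta\,f\,t_{f(\beta)}^{-1})$. Then
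\[\delta(fg,\beta)=\delta(f,\beta)+\delta(g,f(\beta)),\]
and $\delta(f,\beta)=0$ if and only if $f$ agrees with an element of $H$ near $\beta$. In particular, $\delta(f,\beta)=0$ for all but finitely many $\beta$. Therefore
\[\chi(f)=\sum_{\beta\in O}\delta(f,\beta)\]
defines a homomorphism $G\to A$. It vanishes on $H$ and on $[G,G]$, so $\chi=0$.

Now let $f\in G$. There are $h_1,h_2\in H$ which agree with $f$ on a left and on a right neighborhood of $\alpha$, respectively. Let $g\in G$ be equal to $h_1$ on $[0,\alpha]$ and to $h_2$ on $[\alpha,1]$. Then $\delta(g,\beta)=0$ for $\beta\ne\alpha$, and hence $\delta(f,\alpha)=\delta(g,\alpha)=\chi(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
The conditions are clearly necessary. Assume that they hold. The group $H$ has the same orbits as $\Cl_D(H)=G$, so it acts minimally. From $H[G,G]=G$ we get $\pi(H)=\pi(G)$, so $H$ has independent ends. By Lemma~\ref{l:lm}, $H$ is locally moving. Proposition~\ref{p:cocycle} gives $G\le\Loc(H)$, and then Proposition~\ref{p:loc}(3) gives $[G,G]\le H_c$. Thus $H=H[G,G]=G$.
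\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Conditions (1) and (2) are necessary, and together they imply $\Cl(H)=F_n$. So the criterion is Theorem~\ref{t:general} for $G=F_n$ and $D=D_n$.

Given a finite set $X$, construct its core. This takes polynomial time, as every identification reduces the size of the graph. By the criterion and Lemma~\ref{l:core}(2), $X$ generates $F_n$ if and only if the core accepts a fixed finite generating set of $F_n$ and the image of $X$ generates the abelianization $\Z^n$. That image is read off from the tree-diagrams, and both tests take polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
Maximal subgroups of $\Z^n$ have finite index, so $M$ does not contain $[F_n,F_n]$. Hence $M[F_n,F_n]=F_n$. If $M$ were not closed, then $\Cl(M)=F_n$, and Theorem~\ref{t:gen} would give $M=F_n$.
\end{proof}

\section{On the membership problem}\label{s:mem}

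In Subsections~\ref{ss:cuts} and~\ref{ss:carets}, $H$ is an arbitrary subgroup of $F_n$ and $G=\Loc(H)$. Let $G_+$ and $H_+$ be the subgroups of $G$ and $H$ consisting of the elements which are the identity near $0$.

We fix an automaton $\A$, with vertex set $Q$, which is \emph{adapted} to $H$. This means that $\A$ has no leaves, that it accepts every element of $H$, and that $u^+=v^+$ implies $u\sim_Hv$. Such an automaton always exists: take as vertices the $\sim_H$-classes of words. If $H=\langle X\rangle$ is locally moving, then $\Lsem(X)$ is adapted to $H$, by Lemmas~\ref{l:leaf} and~\ref{l:core}(1). For an adapted automaton $\DG(\A)=\Cl(H)$, since every sufficiently fine tree-diagram of an element of $\Cl(H)$ is accepted.

\subsection{Generators of the local closure}\label{ss:cuts}

Suppose that $g\in H$ is the identity on a non-degenerate interval $J$. The \emph{cut} $g_{>J}\in G_+$ is the function which is the identity on $J$ and to its left, and equals $g$ to its right. It does not change when $J$ is shrunk. For fixed $J$ the map $g\mapsto g_{>J}$ is a homomorphism, and $(g^h)_{>h(J)}=(g_{>J})^h$ for $h\in H$.

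\begin{Lemma}\label{l:cuts}
The group $G_+$ is generated by cuts, and $G=G_+H$.
\end{Lemma}

\begin{proof}
Let $f\in G$. By compactness there are $0=a_0<\dots<a_k=1$ and $h_1,\dots,h_k\in H$ such that $f=h_j$ on a neighborhood of $[a_{j-1},a_j]$. For $j<k$, the element $h_{j+1}h_j^{-1}$ is the identity on an interval $J_j$ around $a_j$, and
\[f=(h_kh_{k-1}^{-1})_{>J_{k-1}}\cdots(h_2h_1^{-1})_{>J_1}\,h_1.\]
If $f\in G_+$, then $h_1$ is the identity near $0$, and so is itself a cut.
\end{proof}

For each $q\in Q$ choose a word $u_q$ with $u_q^+=q$, taking the empty word for the root. For each $q$ and each letter $i$, choose $\sigma_{q,i}\in H$ with the pair of branches $u_qi\to u_{q'}$, where $q'=(u_qi)^+$. Define
\[\tau_\emptyset=1,\qquad\tau_{ui}=\tau_u\,\sigma_{u^+,i}.\]
By induction, $\tau_u$ has the pair of branches $u\to u_{u^+}$. If $h\in H$ has a matched pair $u\to v$, put
\[\rho(h,u)=h\,\tau_v\,\tau_u^{-1}.\]
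This element of $H$ is the identity on $[u]$.

\begin{Lemma}\label{l:rho}
Let $h,h'\in H$ have matched pairs $u\to v$ and $v\to v'$, respectively.
\begin{itemize}
\item[$(1)$] $\rho(h,uw)=\rho(h,u)$ for every word $w$.
\item[$(2)$] $\rho(hh',u)=\rho(h',v)^{h^{-1}}\rho(h,u)$.
\item[$(3)$] If $u=v$, then $\rho(h,u)=h$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $u^+=v^+$, we have $\tau_{vi}\tau_{ui}^{-1}=\tau_v\tau_u^{-1}$, and (1) follows by induction. Parts (2) and (3) are immediate from the definition.
\end{proof}

\begin{Lemma}\label{l:fg}
If $H=\langle X\rangle$ is locally moving and $X$ is finite, then $G_+$ is generated by the $H$-conjugates of finitely many elements.
\end{Lemma}

\begin{proof}
Take $\A=\Lsem(X)$. Let $R$ be the finite set of cuts $\rho(y,u)_{>[u]}$, where $y\in X^{\pm1}$ and $u$ is a branch of the first tree of the reduced tree-diagram of $y$. Consider a cut $g_{>J}$, and write $g=y_1\cdots y_s$ with $y_j\in X^{\pm1}$. Choose a word $w_0$ with $[w_0]\subseteq J$, so long that each $y_j$ has a pair of branches $w_{j-1}\to w_j$ refining a pair of its reduced tree-diagram. Then $w_s=w_0$. By Lemma~\ref{l:rho}(2),(3), $g$ is a product of the elements $\rho(y_j,w_{j-1})^{(y_1\cdots y_{j-1})^{-1}}$, each of which is the identity on $[w_0]$. Cutting at $[w_0]$ and using Lemma~\ref{l:rho}(1), we see that $g_{>J}$ is a product of $H$-conjugates of elements of $R$. Now apply Lemma~\ref{l:cuts}.
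\end{proof}

\subsection{Counting carets}\label{ss:carets}

Let $\Z[Q]$ be the free abelian group on $Q$. For $f\in\Cl(H)$ with an accepted tree-diagram $(T_1,T_2)$, define
\[\car(f)=\sum_{u\text{ a father of }T_1}u^+\;-\sum_{v\text{ a father of }T_2}v^+\ \in\Z[Q].\]
Refining the tree-diagram does not change this element, so $\car\colon\Cl(H)\to\Z[Q]$ is a well-defined homomorphism. It is a version of the cell-counting homomorphism of Guba and M.~Sapir for diagram groups \cite{GuS1}.

We also need the numerical part of the tuples of \cite[Section 8]{G1} and \cite[Section 3.2]{GS}. Each $\beta\in D_n$ is uniquely of the form $.ui$ with $i\ne0$. Its \emph{type} is $(u^+,i)$ and its \emph{depth} is $d(\beta)=|u|+1$. Put $\bar D=D_n\cup\{0,1\}$, $d(0)=d(1)=0$ and $f'(0^-)=f'(1^+)=1$. For $f\in F_n$ and $\beta\in\bar D$, let
\[\lambda(f,\beta)=\bigl(\log_nf'(\beta^-),\log_nf'(\beta^+)\bigr)+\bigl(d(f(\beta))-d(\beta)\bigr)(1,1)\in\Z^2.\]
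For a tree $T$, let $m_T(\beta)=(m^-,m^+)$, where $m^-$ (respectively $m^+$) is the number of fathers $u$ of $T$ such that $\beta$ is the right (respectively left) endpoint of $[u]$. We record three properties.
\begin{itemize}
\item[(a)] $\lambda$ is a cocycle: $\lambda(fg,\beta)=\lambda(f,\beta)+\lambda(g,f(\beta))$. The germ of $f$ at $\beta$ is determined by $f(\beta)$ and $\lambda(f,\beta)$.
\item[(b)] If $f$ has a matched pair $u\to v$ and $\beta$ is interior to $[u]$, then $\lambda(f,\beta)=0$ and $f(\beta)$ has the type of $\beta$. Any two points of the same type are related in this way by some $f\in H$.
\item[(c)] If $(T_1,T_2)$ represents $f$ and $\beta$ is a division point of $T_1$, then $\lambda(f,\beta)=m_{T_1}(\beta)-m_{T_2}(f(\beta))$.
\end{itemize}
The first two follow from the definitions. For (c), note that the branches of $T_1$ which end and begin at $\beta$ have lengths $d(\beta)+m^-$ and $d(\beta)+m^+$, respectively.

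\begin{Proposition}\label{p:car}
Let $\psi\colon G\to\Q/\Z$ be a homomorphism which vanishes on $H$. Then there is a homomorphism $\omega\colon\Z[Q]\to\Q/\Z$ such that $\psi(f)=\omega(\car(f))$ for all $f\in G$.
\end{Proposition}

\begin{proof}
\emph{Step 1: $\psi$ is a sum of local terms.} For $h\in H$ with a matched pair $u\to v$, put $\nu(h,u)=\psi(\rho(h,u)_{>[u]})$. By Lemma~\ref{l:rho},
\[\nu(h,uw)=\nu(h,u),\qquad\nu(hh',u)=\nu(h,u)+\nu(h',v),\]
and $\nu(h,u)=\psi(h_{>[u]})$ if $h$ is the identity on $[u]$. For $\beta\in\bar D$, let $\nu(h,\beta^-)$ and $\nu(h,\beta^+)$ be the values $\nu(h,u)$ for long words $u$ such that $\beta$ is the right, respectively left, endpoint of $[u]$. Set $\nu(h,0^-)=\nu(h,1^+)=0$, and
\[c(h,\beta)=\nu(h,\beta^-)-\nu(h,\beta^+).\]
This is a cocycle. It vanishes when $\beta$ is interior to $[u]$ for a matched pair $u\to v$ of $h$. It also vanishes when $h$ is the identity near $\beta$; for $\beta=0$ this is because $\psi(h)=0$. So $c(h,\beta)$ depends only on the germ of $h$ at $\beta$, and $c$ extends to a cocycle on $G\times\bar D$.

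If $(T_1,T_2)$ is an accepted tree-diagram of $f\in G$, then $c(f,\beta)=0$ unless $\beta$ is a division point of $T_1$. Hence $\chi(f)=\sum_{\beta\in\bar D}c(f,\beta)$ defines a homomorphism on $G$. For $h\in H$ and $\alpha\in\bar D$, the sum $\sum_{\beta>\alpha}c(h,\beta)$ telescopes to $\nu(h,\alpha^+)$. Taking $\alpha=0$ gives $\chi(h)=0$. For a cut $g_{>J}$, taking $\alpha$ interior to $J$ gives
\[\chi(g_{>J})=\nu(g,\alpha^+)=\psi(g_{>J}).\]
By Lemma~\ref{l:cuts}, $\chi=\psi$.

\emph{Step 2: the form of the local terms.} Let $O\subseteq\bar D$ be an $H$-orbit, and fix $\alpha\in O$. On the stabilizer of $\alpha$ in $H$, both $c(\cdot,\alpha)$ and $\lambda(\cdot,\alpha)$ are homomorphisms, and by (a) the first factors through the second. Since $\Q/\Z$ is divisible, there is a homomorphism $\mu\colon\Z^2\to\Q/\Z$ such that the cocycle $c-\mu\circ\lambda$ vanishes on this stabilizer. We may therefore define $\phi\colon O\to\Q/\Z$ by $\phi(h(\alpha))=\mu(\lambda(h,\alpha))-c(h,\alpha)$. Write $\mu_\beta=\mu$ for $\beta\in O$. Doing this for each orbit, we obtain
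\begin{equation}\label{e:c}
c(f,\beta)=\mu_\beta(\lambda(f,\beta))+\phi(\beta)-\phi(f(\beta))
\end{equation}
for all $f\in H$, and hence for all $f\in G$. Note that $\phi(0)=\phi(1)=0$. By (b) and \eqref{e:c}, points of the same type have the same value of $\phi$.

\emph{Step 3: regrouping the sum.} For a word $u$ with $[u]=[\beta_0,\beta_1]$, put
\[\omega(u^+)=\mu_{\beta_1}(1,0)+\mu_{\beta_0}(0,1)+\sum_{i=1}^{n-1}\phi(.ui).\]
This depends only on $u^+$, because the $H$-orbits of $\beta_0,\beta_1$ and the types of the points $.ui$ do. For every tree $T$,
\[\sum_{\beta\text{ a division point of }T}\bigl(\mu_\beta(m_T(\beta))+\phi(\beta)\bigr)=\sum_{u\text{ a father of }T}\omega(u^+).\]
Let $(T_1,T_2)$ be an accepted tree-diagram of $f\in G$. Summing \eqref{e:c} over the division points of $T_1$ and using (c), we get $\psi(f)=\chi(f)=\omega(\car(f))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mem}$(1)$]
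By Lemma~\ref{l:lm} and Proposition~\ref{p:loc}(3), $H$ is normal in $G$ and $G/H$ is abelian. Let $f\in G\cap H[\Cl(H),\Cl(H)]$. Then $\car(f)\in\car(H)$, so by Proposition~\ref{p:car} every homomorphism $G/H\to\Q/\Z$ vanishes on the class of $f$. Hence $f\in H$. The other inclusion is clear.
\end{proof}

\subsection{The algorithm}

The following lemma is a variant of the tuples algorithm of \cite{G1,GS}.

\begin{Lemma}\label{l:test}
Given $f\in F_n$ and a finite set $X$ generating a locally moving subgroup $H\le F_n$, one can decide whether
\begin{equation}\label{e:test}
f\in\Loc(H)\quad\text{and}\quad\car(f)\in\car(H),
\end{equation}
where $\car$ is computed in $\Lsem(X)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:core}(2) we can decide whether $f\in\Cl(H)$. If so, we search for a tree-diagram $(T_1,T_2)$ of $f$ accepted by $\Lsem(X)$. The second condition in \eqref{e:test} is then a question of integer linear algebra. For the first, it remains to decide, for each division point $\beta\in D_n$ of $T_1$, whether $f$ agrees with an element of $H$ near $\beta$.

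Form a finite graph whose vertices are the types. For each $x\in X$ and each division point $\gamma\in D_n$ of the first tree of its reduced tree-diagram, draw an edge from the type of $\gamma$ to the type of $x(\gamma)$, labeled $\lambda(x,\gamma)$. An edge traversed backwards has the opposite label. We claim that $f$ agrees with an element of $H$ near $\beta$ if and only if some path from the type of $\beta$ to the type of $f(\beta)$ has labels summing to $\lambda(f,\beta)$.

Indeed, follow $\beta$ under a word in $X^{\pm1}$. Each letter either traverses an edge or, by (b), preserves the type and contributes $0$ to $\lambda$. Conversely, by (b) we can pass between points of the same type with contribution $0$. So a path as in the claim yields $h\in H$ with $h(\beta)=f(\beta)$ and $\lambda(h,\beta)=\lambda(f,\beta)$, and (a) applies.

The label sums of the paths between two given vertices form either the empty set or a coset of a subgroup of $\Z^2$, which can be computed from a spanning forest.
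\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mem}$(2)$]
Let $H=\langle X\rangle$ and $\eta(g)=\log_ng'(0^+)$. If $\eta(f)\notin\eta(H)$, then $f\notin H$. Otherwise, after multiplying $f$ by an element of $H$, we may assume that $\eta(f)=0$. For $m\ge1$ let
\[H^{(m)}=\{h\in H: m\text{ divides }\eta(h)\}.\]
This group contains $H_c$, so it is locally moving. Schreier's method computes a finite generating set for it. The algorithm runs two processes in parallel. The first enumerates $H$ and answers ``yes'' if it finds $f$. The second checks \eqref{e:test} for $H^{(1)},H^{(2)},\dots$ in turn, and answers ``no'' if one of these tests fails. If $f\in H$, then $f\in H^{(m)}$ for all $m$, and no test fails. It remains to show that some test fails when $f\notin H$.

We may assume that $f\in G=\Loc(H)$, so that $f\in G_+\setminus H_+$. By Proposition~\ref{p:loc}(2), $G_c/H_c$ is central in $G_+/H_c$. As $G_+/G_c$ is cyclic, $G_+/H_c$ is abelian. So $A=G_+/H_+$ is an abelian group, on which the cyclic group $H/H_+$ acts by conjugation. By Lemma~\ref{l:fg}, the metabelian group $A\rtimes(H/H_+)$ is finitely generated. By P.~Hall's theorem \cite{H}, finitely generated metabelian groups are residually finite. Hence $A$ has a finite quotient module $B$ in which the image of $f$ is non-zero.

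Choose $m$ such that $H^{(m)}$ acts trivially on $B$. Since $H^{(m)}\cap G_+=H_+$, the map $G_+\to B$ extends to a homomorphism $H^{(m)}G_+\to B$ which vanishes on $H^{(m)}$. Composing it with a suitable character of $B$ gives $\psi\colon H^{(m)}G_+\to\Q/\Z$ with $\psi(H^{(m)})=0$ and $\psi(f)\ne0$. Now $\Loc(H^{(m)})\le H^{(m)}G_+$. By Proposition~\ref{p:car}, applied to $H^{(m)}$, condition \eqref{e:test} for $H^{(m)}$ would force $\psi(f)=0$. So this test fails.
\end{proof}

\section{Maximal subgroups}\label{s:max}

\subsection{A finitely generated example}

We use two rigidity theorems. The first is Rubin's theorem \cite{R} (see also \cite{BMRT}): every isomorphism between locally moving groups of homeomorphisms of $(0,1)$ is conjugation by a homeomorphism of $(0,1)$.

For the second, let $A$ be an irreducible square matrix with entries in $\{0,1\}$ which is not a permutation matrix. Let $X_A$ be the space of infinite paths in the graph with adjacency matrix $A$, and let $\sigma$ be the shift. The \'etale groupoid
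\[G_A=\{(\xi,k-l,\zeta):\xi,\zeta\in X_A,\ \sigma^k\xi=\sigma^l\zeta\}\]
is the groupoid of germs of the maps which replace an initial path by another with the same last vertex. Matsumoto and Matui \cite[Theorem 3.6]{MM} proved that if $G_A\cong G_B$, then $\det(I-A)=\det(I-B)$.

\begin{proof}[Proof of Theorem~\ref{t:exotic}]
Let $\A$ be the binary automaton with root $r$ described by
\begin{equation}\label{e:rel}
r=pq,\quad p=pa,\quad q=aq,\quad a=ad,\quad b=cb,\quad c=ab,\quad d=ac,
\end{equation}
where $x=yz$ means that the edges from $x$ labeled $0$ and $1$ end at $y$ and $z$. The words $0^k$ with $k\ge1$ end at $p$, the words $1^k$ end at $q$, and the inner words end in $\{a,b,c,d\}$. Let $M=\DG(\A)$.

\emph{The action of $M$.} Let $S$ be the semigroup presented by \eqref{e:rel}. In $S$ we have $d=a^2b$, $a=a^3b$ and $b=ab^2$. Therefore
\[c=ab=a^3b^2=a^2b=d,\qquad a=ad=ac=d,\qquad b=cb=ab=c.\]
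So $a=b=c=d=a^2$ in $S$.

Label a subdivision $[u_1],\dots,[u_k]$ of an interval by the word $u_1^+\cdots u_k^+$. The rewriting system which replaces a letter by its two children is confluent. Hence two subdivisions whose labels are equal in $S$ have refinements with identical labels, and these refinements define a map between the two intervals made of matched pairs. For dyadic $0<\alpha<\beta<1$, any subdivisions of $[0,\alpha]$, $[\alpha,\beta]$ and $[\beta,1]$ have labels equal in $S$ to $p$, $a$ and $q$, respectively. We draw three conclusions.
\begin{itemize}
\item $M$ is transitive on increasing pairs of points of $D_2$. In particular, it acts minimally.
\item If $u^+=v^+$, then $u\sim_Mv$. So $\A$ is adapted to $M$, and $M$ is closed.
\item $M$ contains an element with the pairs $00\to0$, $11\to11$ and an element with the pairs $00\to00$, $11\to1$. So $\pi(M)=\pi(F)$ and $M[F,F]=F$.
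\end{itemize}
By Lemma~\ref{l:lm}, $M$ is locally moving. Conversely to the second point, if $u\sim_Mv$ then $(uw)^+=(vw)^+$ for all long $w$. Distinct vertices of $\A$ have distinct pairs of children, so $u^+=v^+$. All inner words are $\sim_F$-equivalent, and hence $M\ne F$. As $M[F,F]=F$, the index of $M$ is infinite.

\emph{Finite generation.} Let $H$ be generated by the finitely many elements $\sigma_{s,i}\in M$ chosen as in Subsection~\ref{ss:cuts}, where $s$ ranges over the vertices of $\A$. The elements $\tau_u$ show that $u^+=v^+$ implies $u\sim_Hv$, so $M=\Cl(H)$. The closure of a finitely generated subgroup of $F$ is finitely generated \cite{GS2}.

\emph{Maximality.} Let $f\in F\setminus M$ and $K=\langle M,f\rangle$. The relation $\sim_K$ induces an equivalence relation $\approx$ on $\{a,b,c,d\}$ which passes to corresponding children. The element $f$ has a pair of branches which is not matched, necessarily a pair of inner words, so $\approx$ identifies two distinct vertices. From \eqref{e:rel},
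\[a\approx d\ \Rightarrow\ c\approx d\ \Rightarrow\ b\approx c\ \Rightarrow\ a\approx c,\qquad a\approx b\ \Rightarrow\ a\approx c,\qquad b\approx d\ \Rightarrow\ a\approx c.\]
Thus $a\approx c$ in every case. Moreover $a\approx c\Rightarrow b\approx d\Rightarrow b\approx c$. So all inner words are $\sim_K$-equivalent, and $[F,F]\le\Cl(K)$. By Theorem~\ref{t:gen}, $K=F$.

\emph{The isomorphism type.} Suppose that $M\cong F_m$. By Rubin's theorem, a homeomorphism $\varphi$ of $(0,1)$ conjugates $M$ onto $F_m$. The group of germs at a point of $(0,1)$ of its stabilizer in $F_m$ is $\Z^2$ if the point is in $D_m$, and is cyclic otherwise. The same holds for $M$ and $D_2$. Indeed, each of the sequences $(u0^k)^+$ and $(u1^k)^+$ repeats a vertex, so $M$ has non-trivial germs on both sides of every dyadic point, and $M$ is closed. Hence $\varphi(D_2)=D_m$. Since $M$ is transitive on $D_2$, we get $m=2$.

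As $\varphi$ is monotone and preserves $D_2$, it induces a homeomorphism $\hat\varphi$ of the Cantor set $\{0,1\}^{\N}$ which conjugates $M$ onto $F$ and preserves $\{0^\infty,1^\infty\}$. Let $Y$ be the union of the cylinders of the words $0^j1^j$, $1\le j\le4$. These words end at $a,d,c,b$, respectively. Recording the vertices visited after this prefix identifies $Y$ with $X_A$, where, in the order $a,b,c,d$,
\[A=\begin{pmatrix}1&0&0&1\\0&1&1&0\\1&1&0&0\\1&0&1&0\end{pmatrix}.\]
This matrix is irreducible. Since $u\sim_Mv$ if and only if $u^+=v^+$, the groupoid of germs of $M$ between points of $Y$ is $G_A$.

It is carried by $\hat\varphi$ onto the groupoid of germs of $F$ between points of $\hat\varphi(Y)$. This set is a finite disjoint union of cylinders of inner words, so the latter groupoid consists of the germs of all prefix replacements between its points. A finite prefix replacement maps $\hat\varphi(Y)$ onto $\{0,1\}^{\N}$, since the Cantor set can be split into any positive number of cylinders. Hence $G_A\cong G_B$ for $B=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. But $\det(I-A)=1$ and $\det(I-B)=-1$, contradicting \cite{MM}.
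\end{proof}

By \cite[Theorem C]{G4}, the group $M$ is of type $F_\infty$.

\subsection{Continuum many examples}

We follow the strategy of Margulis and Soifer for linear groups \cite{MS}, and construct many proper subgroups any two of which generate the whole group.

Call an automaton \emph{porous} if it is finite and there is a path from every vertex to a leaf. An \emph{enlargement} of $\A$ is an automaton which contains $\A$ as a subgraph and has the same root. It accepts every element accepted by $\A$.

\begin{Lemma}\label{l:insert}
Let $y\in F_n$. Then $\Lsem(\{y\})$ is porous. If $\A$ is porous and $u^+$ is a leaf of $\A$, then some porous enlargement of $\A$ accepts $y_{[u]}$.
\end{Lemma}

\begin{proof}
Suppose that no leaf can be reached from a vertex $v^+$ of $\Lsem(\{y\})$. For every word $w$ there are $k\ne l$ with $(vw0^k)^+=(vw0^l)^+$. By Lemma~\ref{l:core}(1), some power of $y$ fixes $.vw$ with right slope different from $1$, and hence so does $y$. But there are only finitely many such points, a contradiction. For the second claim, identify $u^+$ with the root of a copy of $\Lsem(\{y\})$.
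\end{proof}

\begin{Lemma}\label{l:fill}
Let $\A$ be a porous automaton which accepts $x_0$, and let $z$ be a word. Then some porous enlargement of $\A$ accepts an element $g$ such that $\pi(g)=(1,1/n)$ and every orbit of $\langle x_0,g\rangle$ in $(0,1)$ meets $[z]$.
\end{Lemma}

\begin{proof}
After attaching a finite tree to a leaf if necessary, we may assume that some word $u$ with $[u]\subseteq[z]$ ends at a leaf $\ell$. By Lemma~\ref{l:leaf}, $x_0$ has a pair of branches $u\to v$ with $v^+=\ell$. We have $u\ne v$, and neither word is a proper prefix of the other. So $[v]$ lies to the right of $[u]$. Since $x_0$ fixes $0$ and $1$, the word $u$ is inner.

Attach $n$ new leaves $\ell_0,\dots,\ell_{n-1}$ as the children of $\ell$. In the smallest tree having $u0$ and $v0$ as branches, let
\[w_1=u0,\quad w_2=u1,\quad\dots,\quad w_k=v0\]
be the consecutive branches from $u0$ to $v0$. They are all readable. The $j$th branch of any tree has digit sum $j-1$ modulo $n-1$. As $u0\to v0$ is a pair of branches of $x_0$, it follows that $k\equiv1\pmod{n-1}$. So there is a tree with $k$ branches $s_1,\dots,s_k$. Attach it to the automaton by identifying its root with $\ell_0$ and each $s_j$ with $w_j^+$. The resulting enlargement is porous. Indeed, $\ell_1$ is a leaf which can be reached from $\ell$ and from $\ell_0$, and from every other non-leaf vertex one can reach $\ell$ or some $\ell_i$ or a leaf of $\A$.

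Take an accepted tree-diagram $(T_1,T_2)$ of $x_0$ with the pair $u0\to v0$. Define $g$ by the following pairs of branches:
\begin{itemize}
\item $w\to w$ for the branches $w$ of $T_1$ to the left of $u0$;
\item $u0s_j\to w_j$ for $1\le j\le k$;
\item the pairs of $(T_1,T_2)$ to the right of $u0\to v0$.
\end{itemize}
All these pairs are matched, and $\pi(g)=(1,1/n)$. Finally, $g([u0])$ contains $[.u,x_0(.u)]$, which meets every orbit of $\langle x_0\rangle$ in $(0,1)$.
\end{proof}

The next lemma uses the embedding trick of B.~H. and H.~Neumann \cite{NN}.

\begin{Lemma}\label{l:two}
There are $e_0,e_1\in F_n$ and a word $w$ such that $\langle e_0,e_1\rangle$ contains the derived subgroup of $F_{n,[w]}$.
\end{Lemma}

\begin{proof}
Choose $w$ so that the translates of $[w]$ under $\langle x_0\rangle$ are pairwise disjoint, and let $y_1,\dots,y_n$ generate $F_{n,[w]}$. Put $e_0=x_0$ and $e_1=\prod_{j=1}^n(y_j)^{x_0^{2^j}}$. The conjugate $b_i$ of $e_1$ by $x_0^{-2^i}$ acts as $y_i$ on $[w]$, and is supported in the translates of $[w]$ by $x_0^{2^j-2^i}$, $1\le j\le n$. The non-zero differences $2^j-2^i$ are distinct. So for $i\ne i'$ the supports of $b_i$ and $b_{i'}$ meet only in $[w]$, and $[b_i,b_{i'}]=[y_i,y_{i'}]$. Moreover, $b_i$ acts on $F_{n,[w]}$ by conjugation as $y_i$ does. Hence $\langle e_0,e_1\rangle$ contains the normal closure in $F_{n,[w]}$ of all the commutators $[y_i,y_{i'}]$.
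\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
Apply Lemma~\ref{l:fill} to $\Lsem(\{x_0\})$. We get a porous automaton whose group has the same image under $\pi$ as $F_n$. The group $(F_n)_c/[F_n,F_n]$ is finitely generated, and every element of $(F_n)_c$ has a conjugate supported in any given interval $[u]$. So finitely many applications of Lemma~\ref{l:insert} give a porous automaton $\A_\emptyset$ which accepts $x_0$ and satisfies $\DG(\A_\emptyset)[F_n,F_n]=F_n$.

Enumerate the words as $z_0,z_1,\dots$. We define porous automata $\A_s$ for all finite binary strings $s$. Given $\A_s$, first enlarge it by Lemma~\ref{l:fill} with $z=z_{|s|}$. In the result, choose a word $u_s$ which ends at a leaf. For $i=0,1$, use Lemma~\ref{l:insert} to obtain a further porous enlargement $\A_{si}$ which accepts $(e_i)_{[u_s]}$.

For $\xi\in\{0,1\}^{\N}$, let $H_\xi$ be the increasing union of the groups $\DG(\A_s)$ over the prefixes $s$ of $\xi$. Then $H_\xi$ acts minimally and $H_\xi[F_n,F_n]=F_n$. Each $\DG(\A_s)$ is a proper subgroup by Lemma~\ref{l:leaf}. Since $F_n$ is finitely generated, $H_\xi$ is proper too, and it is contained in a maximal subgroup $M_\xi$. This subgroup acts minimally. It does not contain $[F_n,F_n]$, so it has infinite index.

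Let $\xi\ne\zeta$ have longest common prefix $s$, and put $K=\langle H_\xi,H_\zeta\rangle$. By Lemma~\ref{l:two}, $K$ contains the derived subgroup of $F_{n,[u_sw]}$. By Lemmas~\ref{l:lm} and~\ref{l:frag}(1), any two elements of $(F_n)_c$ can be conjugated simultaneously into $F_{n,[u_sw]}$ by an element of $K$. So $K$ contains the derived subgroup of $(F_n)_c$. This is a non-trivial normal subgroup of $F_n$, so $[F_n,F_n]\le K$ and $K=F_n$. Hence $M_\xi\ne M_\zeta$. Only countably many of these $2^{\aleph_0}$ subgroups can be finitely generated.
\end{proof}

\section{Further research}\label{s:open}

The proof of Theorem~\ref{t:mem} relies on the inclusion $[G_c,G_c]\le H$ for $G=\Loc(H)$. This can fail when $H$ is not locally moving. For example, it fails for the diagonal copy $\{y_{[0]}y_{[1]}:y\in F\}$ of $F$. The general question therefore remains open.

\begin{Problem}
Is the membership problem decidable for all finitely generated subgroups of $F_n$?
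\end{Problem}

The determinant used in Theorem~\ref{t:exotic} has only its sign to offer when the group is transitive on the dyadic points, and we do not know of any further obstruction to being a Higman--Thompson group in the finitely generated case.

\begin{Problem}
Let $M$ be a finitely generated maximal subgroup of infinite index in $F_n$ which acts minimally on $(0,1)$. Must $M$ be isomorphic either to a Higman--Thompson group or to the group constructed in Theorem~\ref{t:exotic}?
\end{Problem}

Theorem~\ref{t:many} counts subgroups rather than isomorphism types.

\begin{Problem}
Does $F_n$ have uncountably many pairwise non-isomorphic maximal subgroups?
\end{Problem}

\end{document}
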